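# Finite groups as isometry groups of compact ball quotients of higher dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lubotzky and Stover proved that every finite group $G$ is the automorphism group of infinitely many closed complex hyperbolic surfaces. We prove the same in complex dimension $3$ and in every dimension $n\ge\max(2,\sqrt{|G|})$. Every finite metabelian group occurs in every dimension $n\geq 2$. In all our examples $G$ is the full isometry group and acts freely. In dimensions $2$ and $3$, the number of such manifolds of volume at most $V$ is $V^{\Theta(V)}$.

## 1. Introduction

### Known results

Greenberg [Gr] showed that every finite group is the automorphism group of a closed hyperbolic Riemann surface. Belolipetsky and Lubotzky [BL] realized every finite group as the isometry group of closed real hyperbolic manifolds of every dimension, following Kojima [Ko] in dimension three. Belolipetsky and Cheetham-West [BC] recently showed that these real hyperbolic manifolds can be taken arithmetic.

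The corresponding question for complex hyperbolic $n$-manifolds was raised in [BL, §6.5]. To my knowledge, the best previous result is that of Lubotzky and Stover [LS]: for $n=2$, every finite group is the holomorphic automorphism group of infinitely many closed examples.

Their proof needs a cocompact nonarithmetic lattice in $\mathrm{PU}(n,1)$ that maps onto a cocompact Fuchsian group, and no such lattice appears to be known for $n\ge3$. Moreover, [BL], [BC] and [LS] all start from a free or surface group quotient. For $n\ge4$ I know of no cocompact lattice in $\mathrm{PU}(n,1)$ with such a quotient.

### New results

Say that a closed complex hyperbolic manifold $M$ **realizes** $G$ if $\operatorname{Isom}(M)=\operatorname{Aut}(M)\cong G$ and this group acts freely on $M$. Thus $M$ has no antiholomorphic isometries, and $\operatorname{Out}(\pi_1M)\cong G$ by Mostow rigidity.

**Theorem A.** *Let $n\in\{2,3\}$ and let $G$ be any finite group. There are $a,b>0$ such that, for all large $V$, the number of isometry classes of closed arithmetic complex hyperbolic $n$-manifolds of volume at most $V$ that realize $G$ lies between $V^{aV}$ and $V^{bV}$.*

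A *section* of a group is a quotient of a subgroup. For a commutative ring $R$, put $\mathrm{PGL}_m(R)=\mathrm{GL}_m(R)/R^\times$, and let $\mathrm{PSL}_m(R)$ be the image of $\mathrm{SL}_m(R)$ in it.

**Theorem B.** *Let $n\ge2$, and let $G$ be a section of $\mathrm{PGL}_{n+1}(R)$ for some finite commutative ring $R$. There are infinitely many commensurability classes of closed arithmetic complex hyperbolic $n$-manifolds, each containing infinitely many manifolds that realize $G$.*

**Corollary C.** *Let $n\ge2$. The conclusion of Theorem B holds for a finite group $G$ in each of the following cases.*

1. *Every irreducible complex character of $G$ has degree at most $n$. This holds whenever $n\ge\sqrt{|G|}$.*
2. *$G$ is metabelian.*
3. *$G$ embeds in $\mathrm{PGL}_{n+1}(k)$ for some field $k$.*

So for each finite group, the question of [BL] has a positive answer in all but finitely many dimensions. Any exception must satisfy $4\le n<\sqrt{|G|}$. We do not settle every pair $(G,n)$: for example, alternating groups of very large degree in a fixed dimension $n\ge4$ are not covered. Theorem 8 gives a condition that would settle all groups in a given dimension.

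The main difficulty is that an arithmetic lattice has dense commensurator, so normalizers of its subgroups are hard to control. In §3 we control them using first cohomology. In §4 we show that congruence subgroups have enough cohomology for this, starting only from Kazhdan's nonvanishing theorem. Theorem B follows in §5 and Theorem A in §6.

## 2. Preliminaries

Put $m=n+1\ge3$. Let $I=\operatorname{Isom}(\mathbb B^n)=\operatorname{Aut}(\mathfrak{su}(n,1))$. Its identity component $I^\circ=\mathrm{PU}(n,1)$ is the group of holomorphic isometries. We write $N(\cdot)$ for normalizers in $I$.

If $B<I^\circ$ is a torsion-free cocompact lattice, then $\operatorname{Isom}(B\backslash\mathbb B^n)=N(B)/B$. Hence $B\backslash\mathbb B^n$ realizes $G$ exactly when

$$N(B)\text{ is torsion-free},\qquad N(B)<I^\circ,\qquad N(B)/B\cong G. \tag{1}$$

A **datum** consists of a totally real number field $F\subset\mathbb R$ with $F\ne\mathbb Q$, a totally imaginary quadratic extension $E/F$, and a hermitian form $h$ on $E^m$. The form must have signature $(n,1)$ at the given real place and be definite at the others. Fix a datum. Let $\mathbf G=\mathrm{SU}(h)$, let $\mathfrak g$ be its Lie algebra over $F$, and put

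$$\mathcal C=\operatorname{Aut}_F(\mathbf G)=\operatorname{Aut}_F(\mathfrak g)\subset I .$$

Let $\mathbb A_f$ be the finite adeles of $F$. For a compact open subgroup $J\le\mathbf G(\mathbb A_f)$, let $\Gamma(J)$ be the image of $\mathbf G(F)\cap J$ in $\mathcal C$. We use four standard facts; see [Bo, PR] for the first three.

* **Arithmetic groups.** The arithmetic subgroups of $\mathcal C$ are cocompact lattices in $I$, and their commensurator is the nondiscrete group $\mathcal C$. From now on, a *lattice* means a subgroup of $I$ commensurable with these groups. Every lattice lies in $\mathcal C$.
* **Borel density.** The Zariski closure of a lattice contains $I^\circ$. Consequently, a closed subgroup of $I$ containing a lattice is a lattice or contains $I^\circ$, and the normalizer of a lattice is a lattice.
* **Strong approximation.** $\mathbf G(F)$ is dense in $\mathbf G(\mathbb A_f)$.
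* **Kazhdan's theorem** ([Ka]; [BW, Ch. VIII]). Some $\Gamma(J)$ has positive first Betti number.

The first lemma is a variant of the observation in [BC, §4] that a fixed Zariski dense subgroup restricts the possible normalizers.

**Lemma 1.** *Let $\Sigma$ be a lattice, and let $D$ be an infinite normal subgroup of a finite index subgroup of $\Sigma$. There is a finite index subgroup $\Sigma_*\trianglelefteq\Sigma$ with the following property. Suppose that $B,B'\le\Sigma$ have finite index, contain $D$, and satisfy $B\Sigma_*=B'\Sigma_*=\Sigma$. Then every $g\in I$ with $gBg^{-1}=B'$ normalizes $\Sigma$.*

The property persists when $\Sigma_*$ is made smaller.

*Proof.* For $X\le\Sigma$, let $\mathcal R(X)$ be the $\mathcal O_F$-span of $X$ in $\operatorname{End}_F(\mathfrak g)$. It is a finitely generated module, since $\Sigma$ is arithmetic.

By Borel density, the Lie algebra of the Zariski closure of $D$ is a nonzero ideal. So $D$ acts absolutely irreducibly on $\mathfrak g$, and $\mathcal R(D)$ has full rank by Burnside's theorem. Choose an integer $\nu\geq1$ with $\nu\mathcal R(\Sigma)\subset\mathcal R(D)$.

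The algebraic group $\operatorname{Aut}(\mathfrak g)$ acts faithfully on $\operatorname{End}(\mathfrak g)$ by conjugation. Hence the stabilizer $\Sigma^\#$ of $\mathcal R(\Sigma)$ in $\mathcal C$ is a lattice containing $\Sigma$. Choose $\Sigma_*$ normal of finite index in $\Sigma^\#$ and contained in the kernel of

$$\Sigma\longrightarrow\big(\mathcal R(\Sigma)/\nu\mathcal R(\Sigma)\big)^\times .$$

Then $\mathcal R(\Sigma)=\mathcal R(B)+\nu\mathcal R(\Sigma)=\mathcal R(B)$, and likewise for $B'$. If $gBg^{-1}=B'$, then $g\in\mathcal C$, and so $g\in\Sigma^\#$. Therefore $g\Sigma g^{-1}=B'\Sigma_*=\Sigma$. ∎

Define

$$H=\varinjlim_\Sigma\operatorname{Hom}(\Sigma,\overline{\mathbb Q}),$$

where $\Sigma$ runs over all lattices and the maps are the injective restriction maps. The group $\mathcal C$ acts on $H$ by conjugation. By transfer, $H^\Sigma=\operatorname{Hom}(\Sigma,\overline{\mathbb Q})$, which is finite-dimensional.

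**Lemma 2.** *The stabilizer in $\mathcal C$ of a nonzero finite-dimensional subspace $S\subset H$ is a lattice.*

*Proof.* Some torsion-free lattice $\Sigma<I^\circ$ fixes $S$ pointwise. Hodge theory embeds $H\otimes_{\overline{\mathbb Q}}\mathbb C$ equivariantly in the space of harmonic $1$-forms on $\mathbb B^n$. The stabilizer of $S\otimes\mathbb C$ in $I$ is closed and contains $\Sigma$. If it is not a lattice, it contains $I^\circ$. The simple group $I^\circ$ then acts trivially on $S\otimes\mathbb C$, because $\Sigma$ does. But a $1$-form invariant under all geodesic symmetries is zero. ∎

## 3. Controlling normalizers by cohomology

Call a pair of lattices $A\trianglelefteq\Delta$ **detected** if, for every $g\in\mathcal C\setminus\Delta$, there is a finite-dimensional $\Delta$-invariant subspace $S\subset H$ with $S^A=0$ and $gS\ne S$.

**Proposition 3.** *If $A\trianglelefteq\Delta$ is detected, there are subgroups $\Lambda\le\Delta$ of arbitrarily large finite index such that $\Lambda A=\Delta$ and*

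$$N(B)\le\Lambda\quad\text{whenever}\quad\Lambda\cap A\le B\le\Lambda .$$

*Proof.* **Choices.** By Lemma 2, there are finitely many nonzero finite-dimensional subspaces $S_1,\dots,S_t\subset H$ such that

$$S_i^A=0\quad\text{for all }i,\qquad \Delta=\bigcap_i\operatorname{Stab}_{\mathcal C}(S_i). \tag{2}$$

Choose $\Delta_1\trianglelefteq\Delta$ of finite index in $A$ that acts trivially on every $S_i$. The group $D=[\Delta_1,\Delta_1]$ is infinite, by Borel density.

For each of the finitely many groups $\Sigma$ with $A\le\Sigma\le\Delta$, apply Lemma 1 to $(\Sigma,D)$. Shrink the resulting $\Sigma_*$ so that it lies in $\Delta_1$ and is normal in $N(\Sigma)$.

The spaces $S_i\subset\operatorname{Hom}(\Delta_1,\overline{\mathbb Q})$ are defined over a number field $L$. Take distinct large primes $\ell_1,\dots,\ell_t$ that split completely in $L$ and divide none of the indices $[\Delta:\Sigma_*]$. Reduce $S_i\cap\operatorname{Hom}(\Delta_1,\mathcal O_L)$ modulo a prime above $\ell_i$. This gives a $\Delta$-invariant subspace

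$$\bar S_i\subset\operatorname{Hom}(\Delta_1,\mathbb F_{\ell_i})$$

of the same dimension as $S_i$. If the primes are large enough, then for all $\Sigma$ and $i$,

$$g\in N(\Sigma)\text{ preserves }\bar S_i|_{\Sigma_*}\quad\Longrightarrow\quad gS_i=S_i. \tag{3}$$

Indeed, $gS_i\ne S_i$ means that $\dim(S_i+gS_i)>\dim S_i$. This is witnessed by a nonzero minor of a matrix of values on generators of $\Sigma_*$. Only finitely many minors are needed, since $N(\Sigma)/\Sigma_*$ is finite. They remain nonzero modulo all large primes.

**Construction of $\Lambda$.** Let $W\le\Delta_1$ be the common kernel of all the $\bar S_i$. It is normal in $\Delta$, and

$$Y:=\Delta_1/W\cong\bigoplus_i\bar S_i^{\,*}.$$

The operator $\sum_{a\in A/\Delta_1}a$ kills each $S_i$, so it kills $Y$. Since $|Y|$ is prime to $[A:\Delta_1]$, we get $Y^A=0$.

By the Schur–Zassenhaus theorem, $\Delta/W=Y\rtimes(\Lambda/W)$ for some $\Lambda$. Thus $\Lambda\Delta_1=\Delta$ and $\Lambda\cap\Delta_1=W$. The index $[\Delta:\Lambda]=|Y|$ grows with the primes.

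**Normalizers.** Let $\Lambda\cap A\le B\le\Lambda$ and $g\in N(B)$. Put $\Sigma=B\Delta_1$. This contains $(\Lambda\cap A)\Delta_1=A$, so it is one of the groups considered above.

We have $D\le W\le B$. Also $[\Sigma:B]=|Y|$ is prime to $[\Sigma:\Sigma_*]$, so $B\Sigma_*=\Sigma$. By Lemma 1, $g\in N(\Sigma)$.

It follows that $g$ normalizes $\Sigma_*$ and $B\cap\Sigma_*=W\cap\Sigma_*$. By coprimality, $\Sigma_*$ maps onto $Y$. So $\bar S_i|_{\Sigma_*}$ is exactly the space of homomorphisms $\Sigma_*\to\mathbb F_{\ell_i}$ vanishing on $W\cap\Sigma_*$. This space is preserved by $g$, and (3) and (2) give $g\in\Delta$.

Write $gW=y\lambda$ with $y\in Y$ and $\lambda\in\Lambda/W$. The group $A'=(\Lambda\cap A)/W$ is normalized by $\lambda$ and lies in $B/W$. Hence $yA'y^{-1}\le B/W\le\Lambda/W$, and so

$$[y,A']\subset Y\cap(\Lambda/W)=1 .$$

Since $A=(\Lambda\cap A)\Delta_1$, this says that $y\in Y^A=0$. Thus $g\in\Lambda$. ∎

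## 4. Detecting congruence subgroups

For a lattice $\Sigma$, let $\overline\Sigma$ be the closure in $\mathbf G(\mathbb A_f)$ of its preimage in $\mathbf G(F)$. This is a compact group, preserved by the action of $\Sigma$.

Fix a maximal compact open subgroup $K=\prod_vK_v$ of $\mathbf G(\mathbb A_f)$, and put

$$\Gamma=\{g\in\mathcal C:g(K)=K\}.$$

This group contains and normalizes $\Gamma(K)$, so it is a lattice. It is a *maximal* lattice. Indeed, if $\Gamma'\ge\Gamma$ is a lattice, then $\overline{\Gamma'}$ is compact and contains $K$ by strong approximation. So $\overline{\Gamma'}=K$, and $\Gamma'\le\Gamma$.

Let $v$ be a finite place of $F$ that splits in $E$. Write $\mathcal O_v$ for its valuation ring, $\varpi_v$ for a uniformizer and $q_v$ for the size of the residue field. Identify $\mathbf G$ over $F_v$ with $\mathrm{SL}_m$ so that $K_v=\mathrm{SL}_m(\mathcal O_v)$. Put

$$P(R)=\mathrm{PGL}_m(R)\rtimes\langle\tau\rangle,$$

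where $\tau$ is inverse transpose. On $\mathfrak{gl}_m(R)$ it acts by $X\mapsto-X^t$. The $F_v$-automorphisms of $\mathbf G$ preserving $K_v$ form the group $P(\mathcal O_v)$, so $\Gamma$ embeds in $P(\mathcal O_v)$.

Let $K_v(r)$ be the kernel of reduction modulo $\varpi_v^r$. For $r\ge k\ge1$, the map $1+\varpi_v^rX\mapsto X$ gives a $P(\mathcal O_v)$-equivariant isomorphism

$$K_v(r)/K_v(r+k)\cong\mathfrak{sl}_m(\mathcal O_v/\varpi_v^k). \tag{4}$$

A character of this abelian group is **primitive** if it is nontrivial on the multiples of $\varpi_v^{k-1}$.

**Lemma 4.** *There is a constant $c=c(m)$ with the following property. Let $R=\mathcal O_v/\varpi_v^k$, and let $\xi$ be a primitive character of $\mathfrak{sl}_m(R)$. There is a probability distribution on elements $x\in\mathrm{SL}_m(R)$ such that*

$$\Pr(ax\xi=x\xi)\le c/q_v\qquad\text{for every }1\ne a\in P(R).$$

*Proof.* Fix an additive character of $R$ that is nontrivial on $\varpi_v^{k-1}R$. Together with the trace pairing, it identifies the character group of $\mathfrak{sl}_m(R)$ equivariantly with the free module $\mathfrak{pgl}_m(R)=\mathfrak{gl}_m(R)/R\cdot1$. Primitivity means that the reduction $\bar\xi$ modulo $\varpi_v$ is nonzero. Let $e_{ij}$, $i\ne j$, be the off-diagonal matrix units.

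*Step 1: an element $a\in P(R)$ fixing every $e_{ij}$ in $\mathfrak{pgl}_m(R)$ is trivial.* Since $m\ge3$, we can write $e_{ij}=[e_{il},e_{lj}]$. Hence $a$ fixes every $e_{ij}$ in $\mathfrak{gl}_m(R)$ itself. If $a\in\mathrm{PGL}_m(R)$, this forces $a=1$. Otherwise $a(XX')=-a(X')a(X)$, which gives the contradiction $e_{13}=a(e_{12}e_{23})=-e_{23}e_{12}=0$.

Now let $a\ne1$. Let $s\ge0$ be least such that $a$ is nontrivial modulo $\varpi_v^{s+1}$; thus $s<k$. On $\mathfrak{pgl}_m(R)$ we can write $a-1=\varpi_v^sb$. By Step 1 over $R/\varpi_v^{s+1}$, the reduction $\bar b$ does not kill all the $e_{ij}$. Moreover, $ax\xi=x\xi$ implies $\bar b(\bar x\bar\xi)=0$.

*Step 2: the span of the $\mathrm{SL}_m(\overline{\mathbb F}_{q_v})$-orbit of $\bar\xi$ contains every $e_{ij}$.* The span is nonzero and is spanned by weight vectors for the diagonal torus. So it contains some $e_{ij}$ or a nonscalar diagonal matrix $\delta$. In the second case, conjugating $\delta$ by $1+e_{ij}$ adds $(\delta_j-\delta_i)e_{ij}$, so the span again contains some $e_{ij}$. The Weyl group supplies the others.

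*Step 3.* By Gaussian elimination there is a fixed product

$$x(t)=\prod_{l=1}^{d}(1+t_l\,e_{i_lj_l}),$$

depending only on $m$, that takes every value in $\mathrm{SL}_m$ over every field. By Steps 1 and 2, $\bar b(x(t)\bar\xi)$ is a nonzero vector-valued polynomial in $t$. Its degree is at most $2d$. Choose the $t_l$ independently and uniformly from a set of representatives for the residue field. By the Schwartz–Zippel lemma, the polynomial vanishes with probability at most $2d/q_v$. Take $c=2d$. ∎

Let $T$ be a nonempty finite set of split places, and let $R_v=\mathcal O_v/\varpi_v^{k_v}$ with $k_v\ge1$. Reduction gives a homomorphism

$$\rho:\Gamma\longrightarrow\prod_{v\in T}P(R_v).$$

By strong approximation, its image contains $\prod_{v\in T}\mathrm{PSL}_m(R_v)$.

**Proposition 5.** *Let $Q\le\rho(\Gamma)$ satisfy $q_v>c|Q|$ for all $v\in T$, and put $\Delta=\rho^{-1}(Q)$. Let $A\trianglelefteq\Delta$ be a finite index subgroup of $\ker\rho$. Assume that $[\ker\rho:A]$ is prime to the residue characteristic $p$ of some $w\in T$. Then $A\trianglelefteq\Delta$ is detected.*

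*Proof.* Let $H_{\rm c}=\bigcup_JH^{\Gamma(J)}$. It is nonzero by Kazhdan's theorem. By strong approximation, the action of $\mathbf G(F)$ on $H_{\rm c}$ extends uniquely to a smooth action of $\mathbf G(\mathbb A_f)$. Each space $H_{\rm c}^J=H^{\Gamma(J)}$ is finite-dimensional. By continuity,

$$g(x\alpha)=g(x)(g\alpha)\qquad(g\in\mathcal C,\ x\in\mathbf G(\mathbb A_f),\ \alpha\in H_{\rm c}).$$

*Claim. There are $0\ne\alpha\in H_{\rm c}$ and integers $r_v\ge k_v$ such that, for each $v\in T$, the group $K_v(r_v)$ acts on $\alpha$ through a primitive character $\xi_v$ of $\mathfrak{sl}_m(R_v)$, via (4).*

Start with any nonzero vector and treat the places one at a time. Suppose that $\alpha$ works for the earlier places, and let $X$ be the span of $\mathbf G(F_v)\alpha$. Every vector of $X$ satisfies the earlier conditions. Also $X$ is fixed pointwise by a compact open subgroup $J^v$ away from $v$.

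The space $X$ is infinite-dimensional. Otherwise its stabilizer $\Sigma$ in $\mathcal C$ would be a lattice, by Lemma 2. By strong approximation, the compact group $\overline\Sigma$ would then contain $J^v\times\mathbf G(F_v)$, which is impossible.

The finite-dimensional spaces $X^{K_v(s)}$ exhaust $X$. So $X^{K_v(s)}\ne X^{K_v(s-1)}$ for some $s\ge2k_v$. Put $r_v=s-k_v$, and diagonalize the abelian group $K_v(r_v)/K_v(s)$ on $X^{K_v(s)}$. Some eigenvector is not fixed by $K_v(s-1)$, so its character is primitive. Replacing $\alpha$ by this eigenvector completes the induction and proves the claim.

Put $\xi=(\xi_v)_{v\in T}$. For $\gamma\in\Gamma$, the vector $\gamma\alpha$ is an eigenvector of $\prod_{v\in T}K_v(r_v)$ with character $\rho(\gamma)\xi$. Let $S_0$ be the span of the finite orbit $\Gamma\alpha$. Then $K_w(r_w)$ fixes no nonzero vector of $S_0$.

The pro-$p$ group $K_w(r_w)$ lies in $\overline{\ker\rho}$, in which $\overline A$ is an open normal subgroup of index prime to $p$. Hence $K_w(r_w)\le\overline A$. A vector of $H_{\rm c}$ fixed by $A$ is fixed by $\overline A$, so $S_0^A=0$.

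Now let $g\in\mathcal C\setminus\Delta$. The stabilizer of $S_0$ is $\Gamma$, by Lemma 2 and maximality. So if $g\notin\Gamma$, we can take $S=S_0$.

Suppose that $g\in\Gamma$. For each $z\in Q$, the element $z^{-1}\rho(g)$ has a nontrivial component at some place of $T$. Choose $x=(x_v)_{v\in T}$ at random as in Lemma 4. The probability that $z^{-1}\rho(g)$ fixes $x\xi$ is less than $1/|Q|$. So for some $x$, none of these $|Q|$ elements fixes $x\xi$.

Choose $\gamma\in\Gamma$ with $\rho(\gamma)\xi=x\xi$, and let $S\subset S_0$ be the span of $\Delta\gamma\alpha$. Only characters in $Qx\xi$ occur in $S$. The vector $g\gamma\alpha$ has character $\rho(g)x\xi\notin Qx\xi$. Hence $gS\ne S$. ∎

Call a split place $w$ **good** if it is unramified over an odd rational prime. There are infinitely many good places. For a good place $w$,

$$\ker\big(\Gamma\to P(\mathcal O_w/\varpi_w)\big)\text{ is torsion-free and lies in }I^\circ. \tag{5}$$

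Torsion-freeness is Minkowski's lemma, applied to the faithful action on $\mathfrak{gl}_m(\mathcal O_w)$. The elements of the kernel are inner over $F_w$. So they lie in the identity component of the algebraic group $\operatorname{Aut}(\mathbf G)$, whose group of real points is $I^\circ$.

## 5. Proofs of Theorem B and Corollary C

**Lemma 6.** *Let $G$ be a section of $\mathrm{PGL}_m(R)$, with $R$ finite and commutative. There are rings of integers $\mathcal O_1,\dots,\mathcal O_s$ in finite extensions of fields $\mathbb Q_{p_1},\dots,\mathbb Q_{p_s}$, and an integer $k\geq1$, such that $G$ is a quotient of a subgroup*

$$Q\le\prod_i\mathrm{PSL}_m(\mathcal O_i/p_i^k).$$

*We may also require that every $\mathcal O_i$ has residue field of size greater than $c|Q|$.*

*Proof.* Write $R=\prod_pR_p$, where $R_p$ has $p$-power order. Each element of $R_p$ is a root of a monic polynomial over $\mathbb Z_p$. Adding a suitable multiple of $|R_p|$ to the constant term makes this polynomial separable over $\mathbb Q_p$. Thus $R_p$ is a quotient of a ring

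$$O_p=\mathbb Z_p[t_1,\dots,t_l]/(f_1(t_1),\dots,f_l(t_l)),$$

which is an order in a finite étale $\mathbb Q_p$-algebra. Let $O=\prod_pO_p$, and let $\prod_i\mathcal O_i$ be the product of the corresponding maximal orders.

Since $O$ is a finite product of local rings, the continuous map $\mathrm{PGL}_m(O)\to\mathrm{PGL}_m(R)$ is onto. The compact group $\mathrm{PGL}_m(O)$ also embeds in $\prod_i\mathrm{PGL}_m(\mathcal O_i)$. Adjoining $m$-th roots of all units of $\mathcal O_i$ gives a finite field extension. After this enlargement, the image lies in $\prod_i\mathrm{PSL}_m(\mathcal O_i)$.

By compactness, for large $k$ the map to $\mathrm{PGL}_m(R)$ factors through the image of $\mathrm{PGL}_m(O)$ in $\prod_i\mathrm{PSL}_m(\mathcal O_i/p_i^k)$. So a subgroup $Q$ of this image maps onto $G$.

Finally, keep $Q$ fixed and replace each $\mathcal O_i$ by an unramified extension of large degree. The induced maps on the groups $\mathrm{PSL}_m(\mathcal O_i/p_i^k)$ are injective. ∎

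**Proof of Theorem B.** Take $\mathcal O_i$, $k$ and $Q$ from Lemma 6, and write $G=Q/Q_0$.

For every large $d$ there is a totally real field $F$ of degree $d$ with distinct places $v_i$ such that $\mathcal O_{v_i}\cong\mathcal O_i$. To construct it, use weak approximation to choose a monic rational polynomial of degree $d$ that is close to each of the following:

* at each $p\in\{p_1,\dots,p_s\}$, a polynomial defining the product of the fields $\operatorname{Frac}\mathcal O_i$ with $p_i=p$ and a suitable number of copies of $\mathbb Q_p$;
* at one further prime, an irreducible polynomial;
* over $\mathbb R$, a polynomial with $d$ distinct real roots.

By Krasner's lemma, it defines such a field.

Put $E=F(\sqrt{-a})$, where $a$ is a positive integer with $a\equiv-1\pmod{8p_1\cdots p_s}$. Every $v_i$ splits in $E$. Let $h=\operatorname{diag}(1,\dots,1,-\theta)$, where $\theta\in F$ is positive at one real place and negative at the others. This is a datum.

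Choose a good place $w\notin\{v_1,\dots,v_s\}$ with $q_w>c|Q|$. Let $T=\{v_1,\dots,v_s,w\}$, with $R_{v_i}=\mathcal O_i/p_i^k$ and $k_w=1$. Regard $Q$ as a subgroup of $\rho(\Gamma)$ with trivial $w$-component.

By (5), $\Delta=\rho^{-1}(Q)$ is torsion-free and lies in $I^\circ$. By Proposition 5, the pair $\ker\rho\trianglelefteq\Delta$ is detected. Take $\Lambda$ from Proposition 3, so that $\rho(\Lambda)=Q$, and put

$$B=\Lambda\cap\rho^{-1}(Q_0).$$

Then $B\trianglelefteq\Lambda$ and $N(B)\le\Lambda$. Hence $N(B)=\Lambda$ and $N(B)/B\cong G$, which is (1).

The index of $\Lambda$ is arbitrarily large, so we get infinitely many manifolds in this commensurability class. The field $F$ is the adjoint trace field, which is a commensurability invariant. Varying $d$ therefore gives infinitely many classes. ∎

**Proof of Corollary C.** The class of groups in Theorem B is closed under sections and finite direct products.

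In case 3, $G$ lies in $\mathrm{PGL}_m$ of a finitely generated domain. Reduction modulo a suitable maximal ideal embeds it in $\mathrm{PGL}_m$ of a finite field.

In case 1, $G$ embeds in a product of finite subgroups of $\mathrm{GL}_n(\mathbb C)\le\mathrm{PGL}_m(\mathbb C)$, and case 3 applies to each factor.

In case 2, the Kaloujnine–Krasner theorem embeds $G$ in a wreath product $C'\wr C$ of finite abelian groups. This is a quotient of some $(\mathbb Z/e)^l\wr C=R\rtimes C$, where $R=((\mathbb Z/e)[C])^l$. Finally,

$$R\rtimes C\le R\rtimes R^\times\le\mathrm{GL}_2(R)\le\mathrm{PGL}_m(R).\qquad∎$$

## 6. Proof of Theorem A

Entin and Tsang [ET] proved that every finite group is a normalizer quotient of all large symmetric and alternating groups. We need a version that treats both at once, and give a direct proof.

**Lemma 7.** *Let $G$ be finite. For every large $u$ there are subgroups $U\trianglelefteq\widehat U\le\operatorname{Sym}(u)$ such that:*

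* *$\widehat U/U\cong G$;*
* *$U$ contains a transposition and does not contain $\operatorname{Alt}(u)$;*
* *$\widehat U$ is the normalizer of $U^+=U\cap\operatorname{Alt}(u)$ in $\operatorname{Sym}(u)$.*

*Proof.* Take an odd prime $p>|G|^2$ and put $Z=\mathbb F_p[G]$. Let $\Omega$ be the set of nonempty affine subspaces of $Z$. Colour each one by the $G$-orbit of its direction subspace. The group $U_0=Z\rtimes\mathbb F_p^\times$ acts faithfully on $\Omega$ and preserves colours. Let $\widehat U_0$ be the group of colour-preserving permutations of $\Omega$ that normalize $U_0$. We claim that

$$\widehat U_0=Z\rtimes(\mathbb F_p^\times\times G). \tag{6}$$

The inclusion $\supset$ is clear. Conversely, let $\sigma\in\widehat U_0$. It permutes the points of $Z$ and normalizes the translations, which form the unique Sylow $p$-subgroup of $U_0$. So it agrees on points with an affine map $\beta$.

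The permutation $\beta^{-1}\sigma$ of $\Omega$ normalizes $U_0$ and fixes all points of $Z$, so it centralizes $U_0$. An affine subspace $X$ is determined by its stabilizer in $U_0$, because $z\mapsto2x-z$ preserves $X$ exactly when $x\in X$. Hence $\sigma=\beta$.

The linear part $\beta_0$ sends every line through $0$ to one of its $G$-translates. So $Z$ is the union of the eigenspaces of the maps $g^{-1}\beta_0$, $g\in G$. There are at most $|G|^2<p$ such eigenspaces, so one of them is $Z$. Thus $\beta_0\in\mathbb F_p^\times\times G$, which proves (6).

Now replace each element of $\Omega$ by a block of at least three points, so that two blocks have equal size exactly when they have the same colour. The element $Z\in\Omega$ is alone in its colour. By varying its block, we can make the total number of points any large integer $u$.

Let $U$ and $\widehat U$ consist of all permutations of these points that permute the blocks by an element of $U_0$ and $\widehat U_0$, respectively. The first two assertions follow, and $\widehat U$ normalizes $U^+$.

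The $3$-cycles in $U^+$ are exactly those supported in one block. So any permutation normalizing $U^+$ permutes the blocks, necessarily preserving colours. It also normalizes the image $U_0$ of $U^+$ in $\operatorname{Sym}(\Omega)$. Hence it lies in $\widehat U$. ∎

**Theorem 8.** *Fix $n\ge2$ and a datum for which some lattice maps onto a nonabelian free group. For every finite group $G$ there is $a>0$ such that, for all large $V$, this commensurability class contains at least $V^{aV}$ pairwise nonisometric manifolds of volume at most $V$ that realize $G$.*

*Proof.* **An ambient lattice.** Choose $\Gamma_1\trianglelefteq\Gamma$ of finite index that maps onto the free group of rank $3$. Its finite index subgroups then do so too. Choose a good place $w$ with $q_w>c$ whose residue characteristic does not divide $[\Gamma:\Gamma_1]$.

Apply Propositions 5 and 3 with $T=\{w\}$, $k_w=1$, $Q=1$ and $A=\Gamma_1\cap\ker\rho$. By (5), we obtain a torsion-free lattice $\Lambda<I^\circ$. Its normal subgroup $\Lambda_1=\Lambda\cap A$ satisfies

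$$N(\Sigma)\le\Lambda\quad\text{whenever}\quad\Lambda_1\le\Sigma\le\Lambda. \tag{7}$$

Fix a surjection from $\Lambda_1$ to the free group of rank $3$, with kernel $D$. The group $\Lambda_1$ is not free, since it is the fundamental group of a closed aspherical manifold of dimension $2n$. Being torsion-free and nontrivial, $D$ is infinite.

**Alternating quotients.** For $d\ge7$, send the first two free generators to a fixed generating pair of $\operatorname{Alt}(d)$, and send the third anywhere in $\operatorname{Alt}(d)$. This gives a set $\Phi_d$ of $d!/2$ surjections $\phi:\Lambda_1\to\operatorname{Alt}(d)$. Their kernels $L_\phi$ are distinct and contain $D$.

Let $\Phi_d(\Sigma)$ be the set of $\phi\in\Phi_d$ for which the normalizer of $L_\phi$ in $\Lambda$ equals $\Sigma$. Conjugation extends each such $\phi$ to a homomorphism

$$\phi:\Sigma\longrightarrow\operatorname{Aut}(\operatorname{Alt}(d))=\operatorname{Sym}(d).$$

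Let $s$ be the number of groups between $\Lambda_1$ and $\Lambda$. For each $d$, one of them satisfies $|\Phi_d(\Sigma)|\ge d!/(2s)$. As only large $d$ matter, we may discard those $\Sigma$ for which $\Phi_d(\Sigma)$ is nonempty for only finitely many $d$.

Fix a remaining $\Sigma$, and take $\Sigma_*\le\Lambda_1$ from Lemma 1 for $(\Sigma,D)$. Fix $u$ and $\psi\in\Phi_u(\Sigma)$, with $u$ so large that Lemma 7 applies and $u!/2>[\Lambda_1:\Sigma_*]$. For $d>u$ and $\phi\in\Phi_d(\Sigma)$, put

$$f=(\psi,\phi):\Sigma\to\operatorname{Sym}(u)\times\operatorname{Sym}(d),\qquad B_\phi=f^{-1}\big(U\times\operatorname{Sym}(d-1)\big).$$

By simplicity and the choice of $u$, the normal subgroup $\Sigma_*$ maps onto each of the two alternating groups. These are not isomorphic, so

$$f(\Sigma_*)=f(\Lambda_1)=\operatorname{Alt}(u)\times\operatorname{Alt}(d). \tag{8}$$

Both $U$ and $\operatorname{Sym}(d-1)$ contain odd permutations. Hence (8) gives $B_\phi\Sigma_*=\Sigma$. Also $D\le B_\phi$ and $[\Sigma:B_\phi]\le u!\,d$.

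**Conjugacy.** Suppose that $gB_\phi g^{-1}=B_{\phi'}$, with $g\in I$ and $\phi,\phi'\in\Phi_d(\Sigma)$. By Lemma 1 and (7), $g\in\Lambda$. So $g$ normalizes $\Lambda_1$.

The normal core of $B_\phi\cap\Lambda_1$ in $\Lambda_1$ is $L_\psi\cap L_\phi$, and $g$ conjugates it to $L_\psi\cap L_{\phi'}$. The only maximal normal subgroups of $\Lambda_1$ containing $L_\psi\cap L_\phi$ are $L_\psi$ and $L_\phi$, and they have different indices. Therefore $gL_\psi g^{-1}=L_\psi$ and $gL_\phi g^{-1}=L_{\phi'}$.

The first equality says that $g\in\Sigma$. The second then gives $L_\phi=L_{\phi'}$, so $\phi=\phi'$. Thus the groups $B_\phi$ are pairwise nonconjugate in $I$, and $N(B_\phi)\le\Sigma$.

**Normalizers.** The group $f(N(B_\phi))$ normalizes $f(B_\phi\cap\Lambda_1)=U^+\times\operatorname{Alt}(d-1)$. By Lemma 7, it follows that

$$N(B_\phi)=f^{-1}\big(\widehat U\times\operatorname{Sym}(d-1)\big).$$

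The map $N(B_\phi)\to\widehat U/U\cong G$ induced by $\psi$ has kernel $B_\phi$. It is onto by (8), because $\widehat U=(\widehat U\cap\operatorname{Alt}(u))U$. So $B_\phi$ satisfies (1).

**Counting.** There are finitely many $\Sigma$, each with a fixed $u$. So there is a constant $C$ such that, for every large $d$, we have at least $d!/(2s)$ pairwise nonisometric manifolds of volume at most $Cd$ that realize $G$. Take $d=\lfloor V/C\rfloor$ and apply Stirling's formula. ∎

**Proof of Theorem A.** By Gelander [Ge], for $n\geq2$ there are at most $V^{bV}$ complex hyperbolic $n$-manifolds of volume at most $V$, for some $b$ and all large $V$. For the lower bound it suffices to find a datum as in Theorem 8.

We use the Deligne–Mostow groups $\Gamma_\mu<\mathrm{PU}(n,1)$ with weights

$$\mu=\tfrac18(3,3,3,3,4)\quad(n=2),\qquad\mu=\tfrac18(3,3,3,3,3,1)\quad(n=3).$$

All the numbers $d_{ij}=(1-\mu_i-\mu_j)^{-1}$ are positive integers, and no subset of the weights has sum $1$. So $\Gamma_\mu$ is a cocompact lattice [DM].

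The monodromy preserves a hermitian form over $E=\mathbb Q(\zeta_8)$ and is integral over $\mathbb Z[\zeta_8]$. Up to sign, the conjugate of this form under $\zeta_8\mapsto\zeta_8^r$ has signature

$$\Big(\sum_i\{r\mu_i\}-1,\ \sum_i\{-r\mu_i\}-1\Big),$$

where braces denote fractional parts [DM, §§2 and 12]. In both cases $\sum_i\{3\mu_i\}=1$, so the form is definite at the second real place of $F=\mathbb Q(\sqrt2)$. Thus $\Gamma_\mu$ belongs to the commensurability class of a datum.

Finally, $\Gamma_\mu$ maps onto the $(4,4,4)$ triangle group. This is due to Deraux [De, Theorem 3.1], and we recall the reason. Let $\mathcal M_{0,n+3}$ be the moduli space of $n+3$ distinct ordered points on $\mathbb P^1$. Let $\gamma_{ij}$ be a small loop around the locus where the points $i$ and $j$ collide. By [De, §2.1],

$$\Gamma_\mu\cong\pi_1(\mathcal M_{0,n+3})/\langle\!\langle\gamma_{ij}^{d_{ij}}\rangle\!\rangle .$$

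Forgetting all but the first four points induces a surjection from $\pi_1(\mathcal M_{0,n+3})$ to $\pi_1(\mathbb P^1\setminus\{0,1,\infty\})$. If $i,j\le4$, then $d_{ij}=4$ and $\gamma_{ij}$ maps to a loop around a puncture. Every other $\gamma_{ij}$ maps to $1$. This gives the claimed quotient.

The $(4,4,4)$ triangle group has a finite index subgroup that is a closed surface group of genus at least $2$, and such a group maps onto a nonabelian free group. So Theorem 8 applies. ∎
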